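# Blow-up for unstable thin-film equations: general coefficients, the sharp energy threshold, and mass quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertozzi and Pugh conjectured in 1998 that $u_t=-(f(u)u_{xxx})_x-(g(u)u_x)_x$ has solutions that blow up when $g(s)/(s^2f(s))\to\infty$. We prove this on the circle and on the line whenever that ratio does not oscillate at infinity. For $f=s^n$, $g=s^m$, we show that energy below that of the flat film forces finite-time blow-up if $m>n+2$, or if $m=n+2$ and $n\le 17/4$. For $(n,m)=(1,3)$ we determine exactly which masses admit global solutions with zero contact angle and finite second moment. The proofs adapt the homogeneity argument of Calvez and Gallouët for particle systems.

## 1. Introduction

We study nonnegative solutions of
$$u_t=-(f(u)u_{xxx})_x-(g(u)u_x)_x \tag{1}$$
on $\Omega=\mathbb R$ or $\Omega=\mathbb T=\mathbb R/L\mathbb Z$. Throughout, $f>0$ and $g\ge0$ are smooth on $(0,\infty)$, $f(0+)=0$, and $g/f$ is bounded near $0$. Define $G$ by $G''=g/f$ and $G(0)=G'(0)=0$. Put
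$$M=\int u,\quad E(u)=\int\Big(\tfrac12u_x^2-G(u)\Big),\quad P=u_{xx}+G'(u),\quad D(u)=\int_{\{u>0\}}f(u)P_x^2 .$$
Then (1) reads $u_t+(f(u)P_x)_x=0$. Formally, $M$ is conserved and $dE/dt=-D$. We always assume $M>0$.

On $\mathbb T$ let $\bar u=M/L$ and $E_{\rm flat}=E(\bar u)$. On $\mathbb R$ let $\bar u=E_{\rm flat}=0$.

The *power-law case* is $f=s^n$, $G'=s^p$, with $n>0$ and $p\geq3$. After multiplying $u$ and $t$ by constants, this is $g=s^m$ with $m=n+p-1$. It is *critical* if $p=3$, that is $m=n+2$, and *supercritical* if $p>3$.

### 1.1 Previous results

Bertozzi and Pugh [BP1] conjectured that the growth of $g(s)/(s^2f(s))$ decides whether blow-up is possible, and proved boundedness in the subcritical case. The blow-up results known to me all concern power laws.

* Bertozzi and Pugh [BP2] treated $n=1$, $m\ge3$ on the line, for compactly supported data of negative energy. They used a second-moment identity of Bernoff.
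* Chugunova, Pugh and Taranets [CPT] (see also [CT]) extended this to three ranges: $0<n\le\frac12$ with $4-n\le m<6-n$; $\frac12<n\le1$ with $m\ge4-n$; and $1<n<2$ with $m\ge n+2$. They left open the full range $0<n<3$, $m\ge n+2$.
* Bian [Bi] recently admitted certain positive energies when $n=1$ and $m>3$.
* Periodic blow-up was observed numerically in [BP1, LP2].
* The abstract of [EPJ] announces the blow-up part of the conjecture for power laws. I have seen only that abstract, so I claim no priority for the bare existence of a blowing-up solution in the power-law case.
* In the critical case, solutions exist globally below the mass $M_c=2\sqrt2\,\pi/3$ [WBB, LW]. The general blow-up criteria I know above $M_c$ assume negative energy.

### 1.2 Solutions

A *profile* is a nonnegative $u\in L^1\cap H^1(\Omega)$ that is $H^3_{\rm loc}$ on $\{u>0\}$.

An *energy solution* on $[0,T)$ is a continuous $u\ge0$ with $u(0)=u_0$ and the following properties:

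* it has constant mass and is bounded in $H^1$ on compact time intervals;
* $u(t)$ is a profile for a.e. $t$;
* $u_t+j_x=0$ in distributions, where $j=f(u)P_x\mathbf 1_{\{u>0\}}$;
* for a.e. $t$,
$$E(u(t))+\int_0^tD(u(\tau))\,d\tau\le E(u_0). \tag{2}$$

No contact angle is prescribed. The solution is *strong* if, in addition, $u(t)\in H^2$ for a.e. $t$ and the energy inequality holds between any two times outside a null set.

**Proposition 0.** Every nonnegative $u_0\in L^1\cap H^1$ has an energy solution on some $[0,T^*)$ such that either $T^*=\infty$ or $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$. The solution can be taken strong if $\Omega=\mathbb T$ and $u_0>0$, or if $\Omega=\mathbb R$, $f(s)=s$ and $\int x^2u_0<\infty$.

This follows from the Bernis–Friedman method (Section 6). We say that $u_0$ *forces blow-up* if the lifetimes of all its energy solutions have a common finite bound. In that case the solution of Proposition 0 becomes unbounded in finite time.

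### 1.3 New results

**Theorem 1 (general coefficients).** Suppose that $r(s)=g(s)/(s^2f(s))\to\infty$, and that $s^2r'(s)/r(s)$ has a limit in $[-\infty,\infty]$ as $s\to\infty$. For each $M>0$ there are $\Lambda,C>0$ such that the following holds for all data of mass $M$ with $E(u_0)\le-\Lambda$.

(a) No energy solution is both global and bounded.

(b) If $\liminf_{s\to\infty}f(s)>0$, then $u_0$ forces blow-up, with $T\le C|E(u_0)|^{-1/2}$.

Smooth data of this kind exist for every $M$, and on $\mathbb T$ they can be taken positive.

The second hypothesis only excludes oscillation. It is automatic when $f$ and $g$ are logarithmico-exponential functions for large $s$. For example, the theorem covers the Navier-slip mobility $f=s^3+bs^2$ with the barely supercritical $g=s^2f\log(2+s)$.

For the next statement, the sharp Sz.-Nagy inequality [SzN] on $\mathbb R$ gives
$$E(u)\ge h(N):=\kappa N^{3/p}-\frac N{p+1},\qquad N=\int u^{p+1},$$
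with an optimal $\kappa=\kappa(M,p)>0$. For $p>3$, the function $h$ has a unique maximum point $N_*$, and
$$E_*:=h(N_*)=\frac{p-3}{3(p+1)}N_*.$$

**Theorem 2 (sharp threshold).** In the power-law case, assume $p>3$, or $p=3$ and $n\le17/4$.

(a) On $\mathbb T$ and on $\mathbb R$, every $u_0$ with $E(u_0)<E_{\rm flat}$ forces blow-up.

(b) On $\mathbb R$ with $p>3$, so does every $u_0$ with $E(u_0)<E_*$ and $\int u_0^{p+1}>N_*$.

If $p=3$, $n>17/4$ and $E(u_0)<E_{\rm flat}$, no energy solution is both global and bounded.

On $\mathbb T$ the threshold in (a) is sharp, because the flat film is stationary. Part (b) extends the blow-up theorem of [Bi] from $n=1$ to all $n>0$. No moment or support condition is needed, and the no-slip exponent $n=3$ is covered for every $m\ge5$.

**Corollary.** For the exponents in Theorem 2(a), suppose $p\bar u^{p-1}\ge(2\pi/L)^2$. This includes every linearly unstable flat film. Then $u_0=\bar u+\varepsilon\cos(2\pi x/L)$ forces blow-up for every $0<\varepsilon\le\bar u$.

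Indeed, $G''''>0$ and $\int\cos^3(2\pi x/L)=0$, so Taylor's formula gives
$$E(u_0)-E_{\rm flat}<\tfrac14\varepsilon^2L\big((2\pi/L)^2-p\bar u^{p-1}\big)\le0.$$

**Theorem 3 (mass quantization).** Let $\Omega=\mathbb R$, $n=1$ and $p=3$. The set of masses of global strong solutions with $\int x^2u_0<\infty$ is exactly
$$(0,M_c]\cup\{2M_c,3M_c,\dots\}.$$

For every other mass, blow-up therefore occurs whatever the initial energy.

I do not decide whether blow-up takes finite time when $p=3$ and $n>17/4$. Oscillating ratios $r$ are also not treated.

### 1.4 The idea

Calvez and Gallouët [CG] study gradient flows of functionals $F$ on $\mathbb R^N$ that are homogeneous of degree $-k$. Euler's identity and Cauchy–Schwarz give
$$|X|\,|\nabla F(X)|\ge k|F(X)|.$$
The deficit in this inequality makes $|X|^{k+2}$ concave in time. By analysing the deficit on collapsing clusters, they obtain unconditional blow-up except at finitely many parameter values.

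For general mobility, (1) has no usable second-moment identity. However, the lower bound on the slope survives if one dilates only the clusters, here the components of $\{u>a\}$. Their size is controlled by the mass. This leads to $D\ge c|E|^\gamma$ with $\gamma>1$, and hence to Theorems 1 and 2. Theorem 3 carries over the full deficit argument of [CG].

## 2. The slope inequality and Theorem 1

**Lemma 1.** Let $u$ be an energy solution on $[0,T)$, and let $E_1>E(u_0)$, $c>0$, $\gamma>1$. If $D(u(t))\ge c(E_1-E(u(t)))^\gamma$ for a.e. $t$, then
$$T\le \frac{(E_1-E(u_0))^{1-\gamma}}{c(\gamma-1)}.$$

*Proof.* The function $y(t)=E_1-E(u_0)+\int_0^tD$ is positive and locally absolutely continuous on $[0,T)$. By (2), $y'\ge cy^\gamma$ a.e. Integrate. ∎

**Lemma 2.** Let $u$ be a profile, and let $a>0$ satisfy $a\ge\inf u$. Then
$$-3E(u)+\int\big[(u-a)G'(u)-4G(u)\big]\le\frac Ma\Big(D(u)\int_{\{u>a\}}\frac{u^2}{f(u)}\Big)^{1/2}. \tag{3}$$

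*Proof.* Let $J$ be a component of $\{u>a\}$. Then $|J|\le M/a$, and $u=a$ at both endpoints of $J$. Define
$$\sigma_a=(u-a)P-\tfrac12u_x^2-G(u)+G(a).$$
We have $(\sigma_a)_x=(u-a)P_x$, and $\sigma_a\le0$ at the endpoints. Hence $\sigma_a\le\int_Ju|P_x|$ on $J$. Integrating by parts,
$$\int_J\Big[-\tfrac32u_x^2+(u-a)G'(u)-G(u)+G(a)\Big]=\int_J\sigma_a\le\frac Ma\int_Ju|P_x|.$$
Drop the term $G(a)\ge0$ and sum over $J$. The remaining integrand on the left is nonpositive on $\{u\le a\}$, so that integral may be extended to all of $\Omega$. It then equals the left side of (3). Apply Cauchy–Schwarz on the right. ∎

**Proof of Theorem 1.** The limit of $s^2r'/r$ is $+\infty$. Otherwise $(\log r)'\le C/s^2$ for large $s$, and $r$ would be bounded at infinity.

Fix $a=1+\bar u$ and let $q(s)=(s-2a)G'(s)-4G(s)$. Since $G''=s^2r$,
$$q''(s)=G''(s)\Big[(s-2a)\frac{r'}r-\frac{4a}s\Big]\ge0\quad\text{for large }s.$$
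Also $q(s)=O(s)$ near $0$. So there is $\omega\ge1/M$ with $q(s)\ge-\omega s$ for all $s\ge0$.

Assume first that $\liminf_{s\to\infty} f>0$. For a profile of mass $M$ and negative energy, put
$$A=\int G'(u),\qquad B=3|E|+aA.$$
Since $s^3\le C(s+G'(s))$ for all $s\ge0$,
$$\int_{\{u>a\}}\frac{u^2}{f(u)}\le C\Big(M\int u^3\Big)^{1/2}\le C(1+A)^{1/2}.$$
Thus (3) gives $B-\omega M\le CD^{1/2}(1+B)^{1/4}$. Consequently
$$B\ge2\omega M\quad\Longrightarrow\quad D\ge cB^{3/2}\ge c|E|^{3/2}. \tag{4}$$
Take $\Lambda=\omega M$. Then (2), (4) and Lemma 1 with $E_1=0$ prove (b).

For (a), suppose a global solution is bounded by $R$. Modify $f$ on $(R,\infty)$, keeping $G$ fixed, so that $\liminf f>0$. The solution is unaffected and so is $\Lambda$. This contradicts (b).

Finally, $G(s)/s^4\to\infty$. For any smooth compactly supported bump $\varphi\geq0$, it follows that $E(\lambda\varphi(\lambda\,\cdot))\to-\infty$ as $\lambda\to\infty$, with the mass fixed. On $\mathbb T$ this remains true after adding a positive constant. ∎

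## 3. The critical slope inequality

In this section $p=3$, $0<n\le17/4$ and $\gamma=(n+7)/3$. Constants depend only on $n$. The integral on the left of (3) is now negative, so a finer argument is needed.

**Proposition 3.** Let $u$ be a profile with $E(u)<0$. On $\mathbb T$, assume also that $\max u>16\bar u$. Then
$$|E(u)|^\gamma\le CM^\gamma(1+M)D(u).$$

We may assume $D<\infty$. On $\{u>0\}$, where $u$ is $C^2$, define the energy density and the stress:
$$e=\tfrac12u_x^2-\tfrac14u^4,\qquad \sigma=uP-\tfrac12u_x^2-\tfrac14u^4=uu_{xx}-\tfrac12u_x^2+\tfrac34u^4 .$$
Direct differentiation gives
$$\sigma_x=uP_x,\qquad \sigma=(uu_x)_x-3e,\qquad u^{-3/2}\sigma=(u^{-1/2}u_x)_x+\tfrac34u^{5/2}. \tag{5}$$

The scaling $u\mapsto\lambda u(\lambda\,\cdot)$ preserves $M$ and the condition $\max u>16\bar u$. It multiplies $P$ and $E$ by $\lambda^3$, $\sigma$ by $\lambda^4$, and $D$ by $\lambda^{3\gamma}$.

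**Lemma 4.** Under the hypotheses of Proposition 3, at every point where $u>0$ and $\sigma>0$ we have $P>0$ and
$$(\sigma P^{-1/3})^\gamma\le C(1+M)D.$$

*Proof.* Let $x_0$ be such a point. Since $uP\geq\sigma$, we have $P(x_0)>0$. Rescale so that $P(x_0)=1$. Then
$$s:=\sigma(x_0)\le\max_{w\geq0}(w-w^4/4)<1.$$
Regard $u$ as a function on $\mathbb R$, periodic if $\Omega=\mathbb T$. Let $I$ be the maximal open interval containing $x_0$ on which
$$u>0,\qquad |P-1|<\tfrac12,\qquad |\sigma-s|<\tfrac s2 .$$
The identity $uP=\sigma+\frac12u_x^2+\frac14u^4$ gives
$$s/3\le u\le2,\qquad u_x^2\le3u\qquad\text{on }\bar I. \tag{6}$$

On $\mathbb T$ we have $|I|<L$. Otherwise, integrating over a period gives $L/2\le\int P=\int u^3\le4M$. Then $\max u\le2\le16\bar u$, which is excluded.

On either domain, integrating $P=u_{xx}+u^3$ over bounded subintervals of $I$ now gives
$$|I|/2\le2\sqrt6+4M.$$
The third identity in (5), together with (6), gives
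$$\frac s2\int_Iu^{-3/2}\le2\sqrt3+CM.$$
Use $u\leq2$ for $-2\le q\le0$, Hölder's inequality for $0\le q\le\frac32$, and $u\ge s/3$ for $q\ge\frac32$. We obtain
$$\int_Iu^{-q}\le C_q(1+M)s^{-\beta(q)},\qquad \beta(q)=\max\{0,\tfrac23q,q-\tfrac12\}.$$

At an endpoint of $I$ we have $u>0$ by (6). So either $|P-1|=\frac12$ or $|\sigma-s|=\frac s2$ there. By Cauchy–Schwarz and $\sigma_x=uP_x$,
$$\frac14\le D\int_Iu^{-n}\qquad\text{or}\qquad\frac{s^2}4\le D\int_Iu^{2-n}.$$
Both $\beta(n)$ and $2+\beta(n-2)$ are at most $\max\{2,\frac{2n+2}3,n-\frac12\}$. This is at most $\gamma$ because $n\le17/4$. As $s<1$, either alternative gives $s^\gamma\le C(1+M)D$. ∎

**Proof of Proposition 3.** Take any $K>0$ with $K^\gamma\ge256(1+M)D$. It suffices to prove $-E\le CKM$. By Lemma 4,
$$\sigma\le CKP^{1/3}\quad\text{wherever }\sigma>0. \tag{7}$$

Almost everywhere on $\{u>0,\ u_x=0\}$ we have $u_{xx}=0$, so $P=u^3$ and $\sigma=\frac34u^4$. There (7) gives $-e\le CKu$. The set $\{u=0\}$ contributes nothing to $E$. It therefore remains to prove
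$$-\int_Ie\le CK\int_Iu \tag{8}$$
for each component $I$ of $\{u>0,\ u_x\ne0\}$.

On $I$ the function $u$ is monotone. Its supremum is attained at a finite endpoint $x_0$, where $u_x=0$ and $u_{xx}\le0$. Both (8) and the condition on $K$ are scale invariant if $K$ is multiplied by $\lambda^3$. So assume $u(x_0)=1$. Then
$$P(x_0)\le1,\qquad \sigma(x_0)=P(x_0)-\tfrac14.$$

If $K\ge1$, then (8) follows from $-e\le u/4$. Let $K<1$, and put
$$a=K^{2/3},\qquad J=I\cap\{u>a\}.$$
Since $\int_Ju^{-n}\le Ma^{-n-1}$,
$$\int_J|\sigma_x|\le\int_J|P_x|\le(DMa^{-n-1})^{1/2}\le\tfrac1{16}K^{(5-n)/6}\le\tfrac1{16}. \tag{9}$$
We claim that
$$\int_J\sigma_+\le CK\int_Iu. \tag{10}$$

If $P(x_0)\le\frac18$, then $\sigma<0$ on $J$ by (9), and (10) holds.

Otherwise $P\ge\frac1{16}$ on $J$. Since $\int_Ju_{xx}\le0$, we get $|J|/16\le\int_Ju^3$. Hence
$$|J|\le16\int_Iu\le16M.$$
By (7), $\sigma(x_0)\le CK$. Therefore, on $J$,
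$$\sigma\le CK+\Big(D\int_Ju^{2-n}\Big)^{1/2}\le CK+\big(K^{\gamma}a^{-(n-2)_+}\big)^{1/2}\le CK.$$
The last step uses $\gamma-\frac23(n-2)_+\ge2$. This proves (10).

Let $\phi=1-Ku^{-3/2}$, so that $0\le\phi\le1$ on $J$. By (5),
$$\phi\sigma=(\phi uu_x)_x-3e-\tfrac34Ku^{5/2}.$$
At each endpoint of $J$, either $u_x=0$ or $\phi=0$. Hence
$$-3\int_Je\le\int_J\sigma_++\tfrac34K\int_Ju^{5/2}\le CK\int_Iu.$$
On $I\setminus J$ we have $-e\le a^3u/4\le Ku$. This proves (8). ∎

## 4. Proof of Theorem 2

We use a result of Laugesen and Pugh [LP1, Theorem 6]:

> If $p\ge2$ and $u$ is a nonconstant positive periodic solution of $u_{xx}+u^p=\text{const}$, then its energy over a period exceeds that of the constant with the same mean.

**Lemma 5.** Let $n>0$, $p\ge3$, $R>0$ and $E_0<E_{\rm flat}$. There is $c>0$ such that $D(u)\ge c$ for all profiles of mass $M$ with $u\le R$ and $E(u)\le E_0$.

*Proof.* If $\inf u=0$ and $u\le R$, then (3) gives, for every $a>0$,
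$$-3E(u)-aR^{p-1}M\le C(a,R,M)\,D(u)^{1/2}. \tag{11}$$
On $\mathbb R$, choose $a$ small to conclude.

On $\mathbb T$, suppose that $D(u_k)\to0$ along a sequence of such profiles. The sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and uniformly to some $u$ of mass $M$ with $E(u)\le E_0$.

On compact subsets of $\{u>0\}$ we have $(P_k)_x\to0$ in $L^2$. So $u_{xx}+u^p$ is locally constant on $\{u>0\}$, and $u$ is a profile with $D(u)=0$.

If $u$ has a zero, letting $a\to0$ in (11) gives $E(u)\ge0$. If $u>0$, the quoted theorem gives $E(u)\ge E_{\rm flat}$. Both contradict $E(u)\le E_0$. ∎

**Part (a).** Put $E_0=E(u_0)$. By Lemma 1, it suffices to find $c>0$ and $\gamma>1$ with $D\ge c|E|^\gamma$ for all profiles of mass $M$ with $E\le E_0$.

For profiles with $u\le R$ we have $|E|\le R^pM$. So Lemma 5 gives the required inequality for them, with any $\gamma$.

If $p=3$ and $n\le17/4$, Proposition 3 covers all profiles on $\mathbb R$, and those with $\max u>16\bar u$ on $\mathbb T$. This settles the critical case.

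If $p>3$, then (4) covers all profiles with $B\ge2\omega M$. For the others, $A=\int u^p\le C$. Let $H=\max u$. Negative energy gives $\|u_x\|_2^2\le HA$, so
$$H^{3/2}\le\bar u^{3/2}+\tfrac32M^{1/2}\|u_x\|_2\le C+CH^{1/2}.$$
These profiles are therefore uniformly bounded, and are covered by Lemma 5.

**Part (b).** Continuity of $u$ and conservation of mass imply $u\in C([0,T);L^1)$, by Scheffé's lemma. Since $u$ is bounded on compact time intervals, $N(t)=\int u^{p+1}$ is continuous. We have $h(N(t))\le E(u_0)<h(N_*)$, so $N(t)>N_*$ for all $t$.

For a.e. $t$, it follows that
$$S:=-3E+\frac{p-3}{p+1}N=3(E_*-E)+\frac{p-3}{p+1}(N-N_*)\ge3(E_*-E(u_0))>0.$$
Also $1+A\le1+M+N\le C_0S$, with $C_0$ independent of $t$.

Apply (3) with $a=1/(2C_0)$. Its left side is $S-aA\ge S/2$. As in Section 2, its right side is at most $CD^{1/2}S^{1/4}$. Hence $D\ge c(E_*-E)^{3/2}$, and Lemma 1 applies with $E_1=E_*$.

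**The last assertion.** Along a bounded global solution, $E$ is bounded below, while Lemma 5 gives $D\ge c$ for a.e. $t$. This contradicts (2). ∎

## 5. Proof of Theorem 3

Here $\Omega=\mathbb R$, $n=1$ and $p=3$. Put
$$\mu(\theta)=2\int_\theta^1\Big(\frac{2w}{1-w^3}\Big)^{1/2}dw,\qquad\text{so that }\mu(0)=M_c.$$

**All the listed masses occur.** This part is known. For $M<M_c$, the Sz.-Nagy inequality $\int u^4\le2(M/M_c)^2\int u_x^2$ and (2) bound the solution of Proposition 0, so it is global.

The even hump solving $U_x^2=\frac12U(1-U^3)$, extended by zero, is a compactly supported $H^2$ steady state of mass $M_c$. A sum of $k$ disjoint translates is a steady state of mass $kM_c$.

For the converse, let $u$ be a global strong solution with $\int x^2u_0<\infty$.

**Step 1: Euler's identity.** Let $V(t)=\int x^2u$. Test the equation with $\min(x^2,\rho^2)$, which is allowed because the mass is constant. The truncated moment satisfies $|V_\rho'|\le2V_\rho^{1/2}D^{1/2}$. Letting $\rho\to\infty$ shows that $V$ is finite and locally absolutely continuous, with $V'=2\int xj$.

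Fix a time at which $u$ is an $H^2$ profile and $D<\infty$. Then $j$ and $xj$ are integrable. Extend $\sigma$ by zero on $\{u=0\}$, so that $\sigma\in L^1$.

On each component of $\{u>0\}$ we have $\sigma_x=j$, so $\sigma$ has limits at both ends. At an infinite end the limit is zero by integrability. At a finite end $x_1$ we have $u=u_x=0$. A nonzero limit would force $|u_{xx}|\ge c/u\ge c'/|x-x_1|$ near $x_1$, contradicting $u\in H^2$. Hence
$$\sigma(x)=\int_{-\infty}^xj,\qquad\int j=0,\qquad\int xj=-\int\sigma=3E. \tag{12}$$

Thus $V'=6E$. Outside a null set of times, $E$ is nonincreasing. Since $V>0$ for all time, we conclude that $E\ge0$ a.e.

**Step 2: the deficit.** Following [CG], define the scale-invariant quantities
$$Q=EV^{3/2},\qquad \mathcal H=V^4\Big(D-\frac{9E^2}V\Big)=V^4\int u\Big(P_x-\frac{3E}Vx\Big)^2\ge0.$$
The last equality uses (12). In distributions $E'\le-D$, so
$$Q'\le-V^{-5/2}\mathcal H,\qquad (V^{5/2})'=15Q.$$
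It follows that $0\le Q\le C$, that $V^{5/2}\le C(1+t)$, and that
$$\int_0^\infty\frac{\mathcal H(t)}{1+t}\,dt<\infty.$$
Choose times $t_k$, outside all the exceptional null sets, with $\mathcal H(t_k)\to0$ and $\alpha_k:=3Q(t_k)\to\alpha\ge0$.

Let $U_k=\lambda_ku(t_k,\lambda_k\,\cdot)$ with $\lambda_k=V(t_k)^{1/2}$. Write $P_k$ and $\sigma_k$ for the corresponding quantities. Then
$$\int U_k=M,\qquad\int x^2U_k=1,\qquad\int U_k\big((P_k)_x-\alpha_kx\big)^2\to0. \tag{13}$$

**Step 3: the limiting stress.** Let $z_k(x)=\int_{-\infty}^xU_k$, and let $X_k$ be its nondecreasing pseudo-inverse on $(0,M)$. Since $\|X_k\|_2=1$, a subsequence converges weakly in $L^2$ to a nondecreasing $X$. By (12) and (13), uniformly in $x$,
$$\sigma_k(x)=\alpha_k\int_0^{z_k(x)}X_k+o(1)=\Sigma(z_k(x))+o(1),\qquad\Sigma(z):=\alpha\int_0^zX. \tag{14}$$
The function $\Sigma$ is convex and vanishes at $0$ and $M$. So either $\Sigma\equiv0$, or $\Sigma<0$ on $(0,M)$.

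Choose $\delta_k\in(0,1)$ tending to zero such that $\sigma_k\le\frac34\delta_k^5$. If $\Sigma\equiv0$, require also $|\sigma_k|\le\frac34\delta_k^5$.

**Step 4: the mass of a cluster.** Call a component of $\{U_k>\delta_k\}$ a *cluster*, and drop the index $k$ for the moment. At a critical point in a cluster,
$$UU_{xx}=\sigma-\tfrac34U^4<0.$$
So a cluster contains exactly one critical point, a maximum of some height $H$. On each side of it we may use $U$ as the variable. Then
$$\frac d{dU}\Big(\frac{U_x^2}{2U}\Big)=\frac\sigma{U^2}-\frac34U^2 .$$
Integrating from $U$ to $H$ gives
$$U_x^2\ge\tfrac12(1-\delta)\,U(H^3-U^3).$$
If $\Sigma\equiv0$, the reverse inequality holds with $1+\delta$ in place of $1-\delta$.

Each side of the cluster has mass $\int_\delta^HU\,dU/|U_x|$. So the mass of the cluster is at most $(1-\delta)^{-1/2}M_c$. If $\Sigma\equiv0$, it is also at least $(1+\delta)^{-1/2}\mu(\delta/H)$.

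Call a cluster *tall* if $H\ge\sqrt{\delta_k}$. Outside the tall clusters, $U_k\le\sqrt{\delta_k}$. By (13), the mass there is at most $2\rho\sqrt{\delta_k}+\rho^{-2}$ for every $\rho>0$. It therefore tends to zero.

**Step 5: conclusion.** Suppose $\Sigma\equiv0$. Every tall cluster then has mass $M_c+o(1)$, uniformly. The number of tall clusters is bounded, and their total mass tends to $M$. So $M$ is an integer multiple of $M_c$.

Suppose instead that $\Sigma<0$ on $(0,M)$, and fix $\varepsilon\in(0,M/2)$. By (14), for large $k$ we have $\sigma_k<0$ on the interval $\{\varepsilon<z_k<M-\varepsilon\}$. At every local minimum of $U_k$, including its zeros, we have $\sigma_k\ge0$. So this interval meets at most one cluster. Hence $M-2\varepsilon\le M_c+o(1)$, and $M\le M_c$. ∎

## 6. Proof of Proposition 0

We use the regularization of Bernis and Friedman [BF].

**Approximation.** On $\mathbb T$, take smooth positive $u_0^k\to u_0$ in $H^1$. On $\mathbb R$, take $0\le\varphi_k\in C_c^\infty(-L_k/2,L_k/2)$ converging to $u_0$ in $L^1\cap H^1$, with $L_k\to\infty$. In that case we work on the circle of length $L_k$, with $u_0^k=\varphi_k+L_k^{-4}$.

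Choose positive $\varepsilon_k\to0$ with $\varepsilon_k\int(u_0^k)^{-2}\le1$, and set
$$1/f_k(s)=1/f(s)+\varepsilon_ks^{-4}.$$
The equation $u_t+(f_k(u)P_x)_x=0$ has a local smooth positive solution $u^k$. By parabolic Schauder theory, applied to a primitive of $u^k$, the solution continues as long as it stays in a compact subset of $(0,\infty)$ with bounded Hölder norm.

The solution $u^k$ conserves mass and satisfies the energy identity, with flux $j_k$ and dissipation $D_k$. If $\Phi''=1/f$, it also satisfies
$$\frac d{dt}\int\Big(\Phi(u^k)+\frac{\varepsilon_k}{6(u^k)^2}\Big)+\int(u^k_{xx})^2=\int G''(u^k)(u^k_x)^2. \tag{15}$$

**Estimates.** Consider any time interval on which $u^k\le R$. There $G(u^k)\le C_Ru^k$. The energy identity bounds $u^k$ in $L^\infty_tH^1_x$, $D_k$ in $L^1_t$, and $j_k$ in $L^2_{t,x}$. These bounds are independent of $k$ and of the interval.

Mollifying in space at scale $|t-t'|^{1/4}$ and using the equation gives, on this interval,
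$$|u^k(t,x)-u^k(t',x')|\le C_R\big(|x-x'|^{1/2}+|t-t'|^{1/8}\big). \tag{16}$$
For fixed $k$, identity (15) bounds $\int(u^k)^{-2}$ on bounded time intervals, because $\Phi$ is convex. Together with (16), this keeps $u^k$ away from zero. So $u^k$ exists as long as it remains bounded.

When $\Omega=\mathbb R$, testing with a cutoff gives, as long as $u^k\le R$,
$$\int_{|x|>2\rho}u^k(t)\le\int_{|x|>\rho}u_0^k+C_R(t/\rho)^{1/2}.$$
Together with the $H^1$ bound, this makes the tails uniformly small in $L^1\cap L^\infty$.

**The limit.** Let $T_k(R)\in(0,\infty]$ be the first time at which $\max u^k=R$. Along a subsequence, $T_k(R)\to T(R)$ for all large integers $R$. By (16), $T(R)>0$. Put $T^*=\sup_RT(R)$.

A further subsequence converges to some $u\ge0$, uniformly and in $L^1$, on compact subintervals of $[0,T^*)$. On compact subsets of $\{u>0\}$, we have $(P_k)_x\rightharpoonup P_x$ in $L^2$. On $\{u\le\delta\}$, for large $k$,
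$$\|j_k\|_{L^2}^2\le C\sup_{(0,2\delta]}f,$$
and the right side tends to zero with $\delta$. So $j_k\rightharpoonup j$. Lower semicontinuity gives (2), and $u$ is an energy solution.

**The alternative.** Suppose that $T^*<\infty$ and $\|u(t_i)\|_\infty\le R$ for some $t_i\uparrow T^*$. By (16), $\max u^k$ needs a time at least $\tau>0$ to rise from $R+1$ to $R+2$, with $\tau$ independent of $k$. Take $t_i>T^*-\tau$. For large $k$, the $u^k$ are then uniformly bounded on $[0,t_i+\tau]$. This contradicts the definition of $T^*$.

**Strong solutions.** For positive periodic data, (15) bounds $u^k$ in $L^2_tH^2_x$ on compact subintervals of $[0,T^*)$.

On $\mathbb R$ with $f(s)=s$, take $\Phi=s\log s$ and choose the $\varphi_k$ with bounded second moments. We have
$$\frac d{dt}\int|x|u^k\le CD_k^{1/2},\qquad -|x|s-e^{-|x|}\le s\log s\le s^2.$$
So (15) gives the same bound.

In both cases, interpolation gives strong convergence in $L^2_tH^1_x$. Along a subsequence, $E(u^k(s))\to E(u(s))$ for a.e. $s$. The energy inequality therefore holds starting from every such $s$. ∎
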